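\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\qed{\hfill$\square$\par\smallskip}
\def\CC{{\bf C}}
\def\QQ{{\bf Q}}
\def\ZZ{{\bf Z}}
\def\NN{{\bf N}}
\def\ee{{\bf e}}
\def\dd{{\rm d}}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{{\bf Transformation classes of $A$-hypergeometric systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A transformation identifies two hypergeometric systems after an algebraic change of variables and a twist of rank one. We classify all transformations between homogeneous $A$-hypergeometric systems with generic parameters. The set $A$ is an invariant, and every transformation is composed of contiguity relations, lattice isomorphisms, and explicit reflections that generalize formulas of Kummer and Whipple. Under a combinatorial condition on $A$, the same holds with no assumption on the second system. We illustrate the result in the normal case and for Horn's series, where it shows that the generic systems $F_4$, $H_1$ and $H_5$ cannot be transformed into Appell's $F_2$.
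\end{abstract}

\section{Introduction}

The $A$-hypergeometric system $M_A(\beta)$ of Gel'fand, Kapranov and Zelevinskii (\cite{GZK}) depends on a finite set $A$ of integral vectors and a parameter $\beta$. With $A$ and the coordinates held fixed, Saito determined which parameters give isomorphic $D$-modules (\cite{Saito}). The classical theory uses a coarser equivalence, in which one may also substitute algebraic functions for the variables and multiply by an elementary factor.

Kummer, Goursat and Vid\=unas worked out such transformations of the Gauss equation (see \cite{Vidunas}). Erd\'elyi used them to reduce Horn's fourteen complete series to Appell's $F_2$, leaving $F_4$, $H_1$ and $H_5$ as possible exceptions (\cite{Erdelyi}). Gel'fand's functions on Grassmannians (\cite{Gelfand}) carry an action of a symmetric group that extends Kummer's, and Saito studied the infinitesimal symmetries of normal systems (\cite{SymAlg}). For arbitrary $A$, Forsg{\aa}rd, Matusevich and Sobieska proposed a systematic study, and proved that a transformation which only permutes the variables comes from a symmetry of $A$ (\cite{FMS}).

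In this paper we classify the generic $A$-hypergeometric systems with respect to all algebraic transformations, and we find all the transformations. Neither $A$ nor the coordinates are fixed. We assume nothing about the degree of the substitution, its dependence on $\beta$, or the relation between the two parameters. In particular, the projective monodromy for a single generic parameter, known only up to algebraic correspondence, determines $A$.

In Section 2 we define the {\it pivots} of $A$, state the main theorem (Theorem \ref{main}), and prove that each pivot gives a transformation. Section 3 collects facts on contiguity matrices. In Section 4 we extend a given transformation to a linear family of parameters and let the parameters tend to infinity. The limit is a linear map between two toric varieties. We study its divisors in Section 5, and finish the proof at the end of that section. Sections 6 and 7 treat the normal case and Erd\'elyi's three series.

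\section{Main theorem}

We work over $\CC$. Let $A$ be a set of $n$ vectors that generates $\ZZ^d$, and suppose that a linear form $h$ equals $1$ on $A$. We assume that $A$ is {\it not a pyramid}: $A\setminus\{a\}$ spans $\QQ^d$ for every $a\in A$. (The apex of a pyramid only multiplies the solutions by a power of one variable.) A second set $A'$ is always subject to the same assumptions, and its data are marked with primes.

The system $M_A(\beta)$, in the variables $x=(x_a)_{a\in A}$, is given by the toric ideal $I_A\subset\CC[\partial]$ and the components of $\sum_a a\,x_a\partial_a-\beta$. It is regular holonomic (\cite{Hotta}), and it is a connection on a Zariski open set $U_A$ independent of $\beta$ (\cite{Adolphson}). For a facet $\sigma$ of the cone $\QQ_{\ge0}A$, let $F_\sigma$ be the primitive integral form that vanishes on $\sigma$ and is nonnegative on $A$. The parameter $\beta$ is {\it nonresonant} if $F_\sigma(\beta)\notin\ZZ$ for all $\sigma$. We call it {\it generic} if the coordinates of
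$$\ee(\beta)=(e^{2\pi i\beta_1},\ldots,e^{2\pi i\beta_d})$$
are algebraically independent over $\QQ$.

A {\it transformation} from $(A,\beta)$ to $(A',\beta')$ is a smooth irreducible variety $Z$ with dominant morphisms $x:Z\to U_A$ and $x':Z\to U_{A'}$ such that
$$x'^*M_{A'}(\beta')\simeq x^*M_A(\beta)\otimes(\mbox{a connection of rank one}).$$
By regularity (\cite{Deligne}), this means that the two projective monodromy representations of $\pi_1(Z)$ are conjugate. We freely replace $Z$ by an open subset.

We use Cox's coordinates (\cite{Cox}). Take a variable $z_\sigma$ for each facet and put
$$t^m=\prod_\sigma z_\sigma^{F_\sigma(m)}\quad(m\in\ZZ^d),\qquad f=\sum_{a\in A}x_at^a,\qquad f_\sigma=\partial f/\partial z_\sigma .$$
Let $W$ be the span of the $t^a$ $(a\in A)$ over the field of coefficients in use. Write $h=\sum h_\sigma F_\sigma$ with all $h_\sigma>0$, and give $z_\sigma$ the degree $h_\sigma$. Then each $t^a$ has degree one.

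We call $a\in A$ a {\it pivot} if $t^a=z_\sigma z_\rho$ for two facets, possibly equal, and
\begin{equation}\label{pivot}
(A\setminus\sigma)+(A\setminus\rho)\subset a+A .
\end{equation}
Condition (\ref{pivot}) says that $f_\sigma f_\rho\in W$. With $\varepsilon_\sigma=F_\sigma+\frac12$, define an affine reflection by
$$
w_a(\beta)=\begin{cases}\beta-\varepsilon_\sigma(\beta)\,a&(\sigma=\rho),\\
\beta-(\varepsilon_\sigma(\beta)+\varepsilon_\rho(\beta))\,a&(\sigma\ne\rho).\end{cases}
$$
It exchanges $\varepsilon_\sigma$ with $-\varepsilon_\rho$ and fixes the other $\varepsilon_\tau$. Let $\Gamma(A)$ be the group generated by the $w_a$ and the linear symmetries of $A$. It permutes the functions $\pm\varepsilon_\sigma$ faithfully, so it is finite and preserves nonresonance.

Write $u=z_\sigma$ and $v=z_\rho$. Since $h_\sigma+h_\rho=1$, there are three types of pivots.
\begin{enumerate}
\item[(a)] $\sigma=\rho$. Then $f=x_au^2+gu+k$ with $g,k$ free of $u$. We put
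$$f^\sharp=k-\frac{(u-g)^2}{4x_a},\qquad J=x_a^{-1/2}.$$
\item[(b)] $\sigma\ne\rho$, and $f$ is linear in one of the two variables, say $u$. Then $f=u(x_av+g)+k(v)$, with $g$ free of $u,v$ and $k$ free of $u$. We put
$$f^\sharp=k\Bigl(\frac{v-g}{x_a}\Bigr)-u\,\frac{v-g}{x_a},\qquad J=x_a^{-1}.$$
\item[(c)] $\sigma\neq\rho$, and both $u^2$ and $v^2$ occur in $f$. This type reduces to (a) by Proposition \ref{group}.
\end{enumerate}
In (a) and (b), condition (\ref{pivot}) gives $f^\sharp\in W$; in (b) we use that $g\,\partial/\partial v$ preserves $W$. Let $x^\sharp$ be the vector of coefficients of $f^\sharp$. Applying $\sharp$ twice only changes the signs of $u$ and $v$. Hence $x\mapsto x^\sharp$ is an automorphism of $\{x_a\ne0\}$.

A transformation is {\it standard} if $(A',\beta',x')$ is obtained from $(A,\beta,x)$ by a sequence of the following steps:
\begin{enumerate}
\item replace $\beta$ by $\beta+\chi$, where $\chi\in\ZZ^d$;
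\item replace $(\beta,x)$ by $(w_a(\beta),x^\sharp)$, for a pivot of type (a) or (b);
\item apply an element of ${\rm GL}_d(\ZZ)$ to $A$ and $\beta$, renaming the variables;
\item replace each $x_a$ by $c^ax_a$, where $c\in(\CC(Z)^\times)^d$.
\end{enumerate}

Finally, we call $A$ {\it primitive} if it satisfies two conditions:
\begin{enumerate}
\item[(P1)] $A\setminus\{a\}$ generates $\ZZ^d$ for every $a\in A$;
\item[(P2)] if the points of $A$ outside a linear hyperplane lie on a line, then there are just two of them, and their difference is a primitive vector.
\end{enumerate}
Note that (P2) holds whenever all differences of distinct points of $A$ are primitive.

\begin{theorem}\label{main}
Let $\beta$ be generic.
\begin{enumerate}
\item Every sequence of the four steps above gives a transformation.
\item Every transformation from $(A,\beta)$ to a pair $(A',\beta')$ has $d'\ge d$. If $d'=d$, or if $\beta'$ is generic, then the transformation is standard.
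\item If $A$ is primitive, then every transformation from $(A,\beta)$ to any pair $(A',\beta')$ is standard.
\end{enumerate}
In particular, two systems $M_A(\beta)$ and $M_{A'}(\beta')$ with generic parameters are related by a transformation if and only if $A'=L(A)$ and $\beta'\in Lw(\beta)+\ZZ^d$ for a lattice isomorphism $L$ and some $w\in\Gamma(A)$.
\end{theorem}

We prove (1) here; (2) and (3) are proved at the end of Section 5. Step 1 is \cite[Theorem 2.1 and Corollary 2.6]{Saito}. Step 3 is clear, and Step 4 multiplies all solutions by $c^\beta$. Step 2 is the next proposition, which holds for every parameter. The polynomial $f^\sharp$ is a partial Legendre transform of $f$, and the proof uses the familiar link between Legendre and Fourier transforms (cf.\ \cite{EKP}).

\begin{proposition}\label{kelvin}
Let $a$ be a pivot of type (a) or (b), and let $\beta\in\CC^d$. If $\psi$ is a local solution of $M_A(w_a(\beta))$, then $(K\psi)(x)=J\,\psi(x^\sharp)$ is a solution of $M_A(\beta)$.
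\end{proposition}

{\bf Proof.}
Fix $z$ and regard $e^{f(z)}$ as a function of $x$. Then $Ke^{f(z)}=Je^{f^\sharp(z)}$. According to the type, this is a constant multiple of
$$\int e^{x_au_1^2+gu_1+k-uu_1}\,\dd u_1\qquad\mbox{or}\qquad\oint\frac{e^{k(v_1)-uv_1}}{x_av_1+g-v}\,\dd v_1 .$$
The first integrand is killed by $I_A$. The second depends on $x$ only through $\sum_{b\notin\sigma}x_bt^b$ and $\sum_{b\in\sigma}x_bt^b$, evaluated at $(u,v)=(1,v_1)$. Since $F_\sigma(A)=\{0,1\}$, it is also killed by $I_A$.

Hence for $Q\in I_A$ the differential operator $K^{-1}QK$ kills every $e^{f(z)}$. Its total symbol then vanishes on the toric variety of $I_A$, so the operator lies in $\CC(x)I_A$. Thus $K$ preserves the solutions of $I_A$.

The Euler equations for $\beta$ say that the substitution $z_\tau\mapsto c_\tau z_\tau$ in $f$ multiplies a solution by $\prod c_\tau^{F_\tau(\beta)}$. This substitution induces the same one in $f^\sharp$, except that $c_\sigma,c_\rho$ are replaced by $c_\rho^{-1},c_\sigma^{-1}$. It multiplies $J$ by $c_\sigma^{-1}$ in type (a), and by $(c_\sigma c_\rho)^{-1}$ in type (b). The Euler equations for $K\psi$ now follow from $F_\sigma(\beta)=-1-F_\rho(w_a(\beta))$ and its mirror image.
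\qed

\begin{proposition}\label{group}
\begin{enumerate}
\item For a pivot $a$ of type (c), the exchange of $u$ and $v$ is a symmetry of $A$, the points $u^2$ and $v^2$ are pivots, and $w_a$ is the product of that symmetry and their two reflections.
\item Join two facets $\sigma,\rho$ by an edge when $z_\sigma z_\rho$ is a pivot. Each component with an edge is either complete bipartite, on $p+q$ vertices, or complete with all loops, on $p$ vertices. The group generated by the $w_a$ is the product of the corresponding groups $S_{p+q}$ and $\{\pm1\}^p\rtimes S_p$.
\end{enumerate}
\end{proposition}

{\bf Proof.}
Let $T_\rho$ be the set of monomials $\mu$ such that $\mu\,\partial/\partial z_\rho$ preserves $W$. By (\ref{pivot}), $z_\sigma z_\rho$ is a pivot if and only if $T_\rho$ equals the set $\supp f_\sigma$ of monomials of $f_\sigma$.

(1) Here $W$ is stable under $u\,\partial/\partial v$ and $v\,\partial/\partial u$, and hence under the exchange. By degrees, $\supp f_\sigma$ consists of $u$, $v$ and monomials free of both. So $\supp f_\sigma=\supp f_\rho=T_\sigma=T_\rho$. The last assertion is checked on the $\varepsilon_\tau$.

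(2) If $\sigma,\rho,\sigma_1,\rho_1$ is a walk, then $\supp f_\sigma=T_\rho=\supp f_{\sigma_1}=T_{\rho_1}$, so $\sigma$ is joined to $\rho_1$. This gives the two shapes. In a bipartite component the $w_a$ act as transpositions of the $\varepsilon_\sigma$ from one side and the $-\varepsilon_\rho$ from the other. A loop changes the sign of one $\varepsilon_\sigma$.
\qed

\begin{example}
{\rm For the Gauss function, $f=\sum_{i,j=1}^2x_{ij}u_iv_j$. Every point is a pivot, and $\sharp$ replaces $\zeta=x_{11}x_{22}/x_{12}x_{21}$ by $1-\zeta$ when the pivot is $u_1v_1$. For the Legendre function, $f=x_0u^2+x_1uv+x_2v^2$. The pivot $u^2$ replaces $\zeta^2=x_1^2/4x_0x_2$ by $\zeta^2/(\zeta^2-1)$, which is Whipple's transformation.}
\end{example}

\section{Contiguity matrices}

Let $\Omega$ be an algebraic closure of $\CC(Z)$, where $Z$ dominates $U_A$. Let $R$ be the $\Omega$-span of the $t^m$ with $m\in\ZZ^d\cap\QQ_{\ge0}A$, and put $X={\rm Spec}\,R$. We write
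$$y_a=x_at^a,\qquad p=\sum_a a\,y_a,\qquad p_\ell=\ell(p),\qquad p_\sigma=F_\sigma(p)=z_\sigma f_\sigma ,$$
where $\ell$ is a linear form. The ring $R$ is Cohen--Macaulay (\cite{Hochster}), and the components $p_1,\ldots,p_d$ of $p$ form a system of parameters (\cite{Kouchnirenko}). So $R$ is free over $\Omega[p]$, of rank $r={\rm vol}(A)$. Fix a basis $t^{m_1},\ldots,t^{m_r}$.

Let $Y_\sigma\subset X$ be the toric divisor of $\sigma$. The finite map $p:X\to\Omega^d$ sends it onto the hyperplane $F_\sigma=0$, with some degree $v_\sigma$. For a nonzero rational form $\ell$, let $E_\ell$ be the closure of the divisor of $p_\ell$ in the open torus. Put $E_\sigma=E_{F_\sigma}$ and $e_\sigma=\min F_\sigma(A\setminus\sigma)$.

\begin{lemma}\label{div}
The divisor $E_\ell$ is nonzero and reduced. It is prime if the points of $A$ with $\ell\neq0$ are not collinear, or are two points with primitive difference. We have $\dv p_\sigma=e_\sigma Y_\sigma+E_\sigma$, and $\dv p_\ell=E_\ell$ if $\ell$ is proportional to no $F_\sigma$. In particular $0<v_\sigma<r$.
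\end{lemma}

{\bf Proof.}
Since $A$ is not a pyramid, $p_\ell$ has at least two terms. Its coefficients are algebraically independent. The claims on $E_\ell$ follow from Bertini's theorems, the binomial case being clear. The order of $p_\ell$ along $Y_\sigma$ is $\min\{F_\sigma(a):\ell(a)\ne0\}$.
\qed

Let $\cN$ be the space $R$ made into a module over $\Omega[s]=\Omega[s_1,\ldots,s_d]$, with $s_i$ acting as $t_i\,\partial/\partial t_i+p_i$. Filtering by degree shows that $\cN$ is free on the same basis. For $t^m\in R$, define the {\it contiguity matrix} $P_m(s)$ over $\CC(x)[s]$ by
$$t^m\,t^{m_j}=\sum_iP_m(s)_{ij}\,t^{m_i}\quad\mbox{in }\cN .$$
Its $(i,j)$ entry has degree at most $h(m+m_j-m_i)$. The terms of exactly this degree, with $s=p$, form the matrix of multiplication by $t^m$ on $R$.

The connection $\dd+\sum t^a\dd x_a$ on $\cN$ commutes with $s$ and $t^m$, and its matrix is $\Theta(s)=\sum_aP_a(s)\,\dd x_a$. Since $t^ms=(s-m)t^m$, we have
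\begin{equation}\label{cocycle}
\begin{gathered}
P_{m+m_0}(s)=P_m(s)P_{m_0}(s-m),\\
\dd P_m(s)+\Theta(s)P_m(s)=P_m(s)\Theta(s-m).
\end{gathered}
\end{equation}
The first equation defines $P_m(s)\in{\rm GL}_r(\CC(x,s))$ for all $m\in\ZZ^d$.

For nonresonant $\beta$, the connection $\dd+\Theta(\beta)$ is isomorphic to $\CC(x)\otimes M_A(\beta)$. Indeed, the same construction applied to the semigroup ring of $\NN A$ gives $\CC(x)\otimes M_A(\beta)$. The quotient of the two rings is supported on finitely many translates of proper faces, so its Euler--Koszul homology vanishes at nonresonant parameters (\cite[Proposition 5.3]{MMW}).

The next lemma is a form of the known results on $b$-functions and contiguity determinants (\cite{Saito}, \cite{LS}).

\begin{lemma}\label{det}
Up to a factor in $\CC(x)^\times$, $\det P_m(s)$ is a product of factors $(F_\sigma(s)-j)^{\pm1}$ with $j\in\ZZ$. The exponents belonging to $\sigma$ add up to $v_\sigma F_\sigma(m)$.
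\end{lemma}

{\bf Proof.}
By (\ref{cocycle}) we may assume $t^m\in R$. The operator $F_\sigma(s)-j$ sends a monomial with $z_\sigma$-exponent $j$ to a sum of monomials with larger $z_\sigma$-exponent, and it never lowers an exponent. Hence $\prod_\sigma\prod_{0\le j<F_\sigma(m)}(F_\sigma(s)-j)$ kills $\cN/t^m\cN$, which is the cokernel of $P_m$. This proves the first claim. The leading form of $\det P_m$ is the norm of $t^m$ under $p$, and its order along $F_\sigma=0$ is $v_\sigma F_\sigma(m)$.
\qed

\section{Large parameters}

For large parameters, twisted cohomology degenerates to the ring of functions on a critical locus (see \cite{MT}). We need an algebraic form of this fact.

Let $\lambda$ be coordinates on an affine space, and let $\beta(\lambda)$ be an affine map to $\CC^d$ with linear part $s(\lambda)$. Put
$$\cA=\Omega(\lambda)\otimes_{\Omega[p]}R,\qquad\mbox{where }p\mapsto s(\lambda).$$
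This algebra has dimension $r$ over $\Omega(\lambda)$. If $s(\lambda)$ is surjective, it is a field, generated over $\Omega(\lambda)$ by the $t^a$.

Choose a nonzero linear form $\varpi\in\CC[\lambda]$. The elements of $\Omega(\lambda)$ of degree $\le0$ form a discrete valuation ring $\cO$ with uniformizer $1/\varpi$. We identify its residue field with the homogeneous functions of degree zero. The derivations of $\Omega$, extended by $\dd\lambda=0$, preserve $\cO$. So do the translations of $\lambda$, and these act trivially on the residue field.

To {\it reduce} a matrix, we write it in the basis $t^{m_i}/\varpi^{h(m_i)}$ and take residues. For $t^m\in R$, the matrix $\varpi^{-h(m)}P_m(\beta(\lambda))$ then has entries in $\cO$, and its reduction is the multiplication by $t^m/\varpi^{h(m)}$ on $\cA$.

\begin{lemma}\label{schur}
If $s(\lambda)$ is surjective, then every horizontal endomorphism of $\dd+\Theta(\beta(\lambda))$ over $\Omega(\lambda)$ is a scalar.
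\end{lemma}

{\bf Proof.}
These endomorphisms form an algebra $\cE$ over the field of constants $\CC(\lambda)$. Elements independent over $\CC(\lambda)$ remain so over $\Omega(\lambda)$. Hence those with entries in $\cO$ form a subring $\cE_0$ that is finite over $\cO\cap\CC(\lambda)$.

Divide $\dd G+[\Theta,G]=0$ by $\varpi$ and reduce. The reduction of $G\in\cE_0$ commutes with all the $t^a$, so it is multiplication by an element of $\cA$. Thus $\cE_0/\varpi^{-1}\cE_0$ embeds in $\cA$ and is a field. Lifting a primitive element and using Nakayama's lemma, we see that $\cE_0$ is commutative. It has no zero-divisors, so $\cE$ is a finite field extension of $\CC(\lambda)$.

By (\ref{cocycle}), conjugation with $P_m$ lifts to $\cE$ every translation of $\lambda$ that shifts $\beta$ by a vector $m\in\ZZ^d$. These translations are Zariski dense, so the branch locus of $\cE$ in the affine space is empty. Since that space is simply connected, $\cE=\CC(\lambda)$.
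\qed

Now let $Z$ dominate both $U_A$ and $U_{A'}$. We may assume that $Z$ is affine and that the coefficients of $\Theta$ and $\Theta'$ are regular on it. A {\it family} is an affine subspace $\Lambda\subset\CC^{d+d'}$ such that
\begin{itemize}
\item its direction $\Lambda_0$ is defined over $\QQ$ and projects onto $\CC^d$;
\item outside a nowhere dense subset of $\Lambda$, both parameters are nonresonant and $Z$ is a transformation between them.
\end{itemize}
We write $(\beta(\lambda),\beta'(\lambda))$ for the points of $\Lambda$, with $\lambda\in\Lambda_0$. We write $\Theta_0$ and $\Theta_0'$ for the traceless parts of $\Theta$ and $\Theta'$. The comparison of two algebraic structures in the next proof follows an idea of Simpson (\cite{Simpson}).

\begin{proposition}\label{family}
\begin{enumerate}
\item For every family there is $G\in{\rm GL}_r(\Omega(\lambda))$ with
\begin{equation}\label{gauge}
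\dd G+\Theta_0'(\beta'(\lambda))\,G=G\,\Theta_0(\beta(\lambda)).
\end{equation}
\item If $Z$ is a transformation from $(A,\beta)$ to $(A',\beta')$ and $\beta$ is generic, then $(\beta,\beta')$ lies in a family. If $\beta'$ is also generic, the family can be chosen to project onto $\CC^{d'}$.
\end{enumerate}
\end{proposition}

{\bf Proof.}
(1) Let $\tilde Z\to Z$ be the covering with group $H_1(Z,\ZZ/r)$. The traceless connections are regular and have monodromy in ${\rm SL}_r$. Their projective monodromies are conjugate exactly when their monodromies are conjugate up to a character of order dividing $r$. So $Z$ is a transformation for a nonresonant pair if and only if (\ref{gauge}), at that pair, has an invertible solution whose entries lie in one eigenspace of the covering group on $\CC[\tilde Z]$.

Each eigenspace is a countable union of finite-dimensional spaces, and in each of these (\ref{gauge}) is a linear system depending polynomially on the parameters. Thus the pairs admitting such a solution form a countable union ${\cal Y}$ of constructible sets. By Baire's theorem, one of these sets is Zariski dense in $\Lambda$. Its linear system has an invertible solution over $\CC(\lambda)$.

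(2) For nonresonant $\beta$, the solutions of $M_A(\beta)$ are the integrals of $t^{-\beta}e^f\dd t/t$ over rapid decay cycles in the torus (\cite[Section 4]{ET}). By homogeneity, they form the homology of the torus relative to $\{f=-1\}$, with coefficients in the local system of $t^{-\beta}$. Over a Zariski open set of $x$ these pairs of spaces form a locally trivial fibration. A loop therefore acts through a chain map of a finite free complex over $\QQ[\ZZ^d]$, specialized at $\ee(\beta)$. Consequently, on each stratum of a finite stratification defined over $\QQ$, the monodromy matrices of generators of $\pi_1(Z)$ are regular functions of $\ee(\beta)$ over $\QQ$.

We first show that $\beta'$ is nonresonant. For a set that is not a pyramid, the monodromy is irreducible exactly at the nonresonant parameters (\cite[Theorems 4.1 and 5.1]{SW}). The image of $\pi_1(Z)$ in $\pi_1(U_A)$ has finite index, so $x^*M_A(\beta)$ is semisimple. If $\beta'$ were resonant, $x^*M_A(\beta)$ would be reducible and would have a nonscalar endomorphism. This condition on $\ee(\beta)$ is constructible over $\QQ$, so it would hold on a dense open set. The argument of (1) would then give a nonscalar endomorphism over $\Omega(s)$, contrary to Lemma \ref{schur}.

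Let $\Sigma\subset(\CC^\times)^{d+d'}$ be the image under $\ee$ of the nonresonant pairs for which $Z$ is a transformation. It is constructible over $\QQ$, and $\ee^{-1}(\Sigma)$ is the nonresonant part of ${\cal Y}$. Let $\Sigma_0$ be an irreducible component of its closure through $\ee(\beta,\beta')$. Being defined over $\overline{\QQ}$, it dominates $(\CC^\times)^d$, and also $(\CC^\times)^{d'}$ if $\beta'$ is generic.

By Baire's theorem, some irreducible locally closed $Y\subset{\cal Y}$ has a closure that contains a nonempty open piece of $\ee^{-1}(\Sigma_0)$. Nonresonant pairs are dense in $Y$. The Zariski closure of $\ee(Y)$ is therefore an irreducible set between $\Sigma_0$ and the closure of $\Sigma$, so it equals $\Sigma_0$. By Ax's theorem (\cite{Ax}), the Zariski closure of the exponential of an irreducible algebraic variety is a coset of a subtorus. The component of $\ee^{-1}(\Sigma_0)$ through $(\beta,\beta')$ is the required family.
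\qed

Fix a family. Let $\Lambda^*$ be the space of linear forms in $\lambda$ over $\Omega$, and put $R'_\Lambda=\Omega[\lambda]\otimes_{\Omega[p']}R'$. This ring is free over $\Omega[\lambda]$, so it embeds in $\cA'$.

\begin{theorem}\label{limit}
There is an isomorphism of $\Omega(\lambda)$-algebras $\cA'\simeq\cA$. If we identify them by it, the following hold.
\begin{enumerate}
\item The $y'_b$ $(b\in A')$ and $\Lambda^*$ together span $W+\Lambda^*$.
\item A combination $\sum c_by'_b$ with $c_b\in\Omega$ lies in $\Lambda^*$ if and only if $c_b=\xi(b)$ for a linear form $\xi$. In particular $y'_b\notin\Lambda^*$, and $n'-d'=n-d$.
\item For each integral vector $(m,m')\in\Lambda_0$, we have $t'^{m'}/t^m\in\Omega(\lambda)^\times$.
\end{enumerate}
\end{theorem}

{\bf Proof.}
Equation (\ref{gauge}) reads $\dd G+\Theta'G=G(\Theta+\omega)$, where the scalar form $\omega=({\rm tr}\,\Theta'-{\rm tr}\,\Theta)/r$ is affine in $\lambda$. Let $\omega_1$ be its linear part. Multiply $G$ by a power of $\varpi$ so that its reduction $\bar G:\cA\to\cA'$ is defined and nonzero. Dividing the equation by $\varpi$ and reducing, we get
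$$\Bigl(\sum_bt'^b\,\dd x'_b\Bigr)\bar G=\bar G\Bigl(\sum_at^a\,\dd x_a+\omega_1\Bigr).$$
Contract this with an extension of $\partial/\partial x_a$ to $\Omega$. We see that $\ker\bar G$ is stable under each $t^a$. It is thus a proper ideal of the field $\cA$, and $\bar G$ is invertible. The same contraction shows that conjugation by $\bar G$ carries $t^a$ into the span of the $t'^b$ and $\Lambda^*$. So it maps $\cA$ into $\cA'$, and onto $\cA'$ by dimension. Contracting with $\partial/\partial x'_b$ gives the other inclusion in (1).

For (2), use $R'_\Lambda/(\lambda)=R'/(p')$ in degree one. The two sides of (1) then have dimensions $n'-d'$ and $n-d$ modulo $\Lambda^*$.

By (\ref{cocycle}) and Lemma \ref{det}, a multiple of $P_m$ by an element of $\Omega^\times$ is horizontal for the traceless connections, and likewise for $P'_{m'}$. Lemma \ref{schur} therefore gives $\varphi\in\Omega(\lambda)^\times$ with
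\begin{equation}\label{shift}
G(\lambda)\,P_m(\beta(\lambda))=\varphi\,P'_{m'}(\beta'(\lambda))\,G(\lambda-(m,m')).
\end{equation}
By (2), the $t'^b$ are nonzero in the field $\cA'$, so all monomials of $R'$ are invertible there. By (\ref{cocycle}), our description of the reductions of contiguity matrices then holds for all integral $m$ and $m'$. Reducing (\ref{shift}) gives (3).
\qed

\section{Boundary divisors}

We keep a family $\Lambda$ fixed. The variety $\hat X={\rm Spec}(\Omega[\lambda]\otimes_{\Omega[p]}R)$ is the product of $X$ and an affine space. Its ring is the integral closure of $\Omega[\lambda]$ in $\cA$, so $\hat X$ is the normalization of ${\rm Spec}\,R'_\Lambda$. For a face $\phi$ of $\QQ_{\ge0}A'$, the finite map $p'$ sends the corresponding orbit closure onto the linear span of $\phi$. Hence:
\begin{quote}
$(*)$ If a subspace $H\subset\Lambda_0$ projects into the span of $\phi$, then there is a point of $\hat X$ over the generic point of $H$ at which all $y'_b$ with $b\notin\phi$ vanish.
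\end{quote}

\begin{lemma}\label{graph}
\begin{enumerate}
\item $\Lambda$ is the graph of an affine map with injective linear part $L$. Thus $d'\ge d$, $\hat X=X$ and $p'=Lp$. The $y'_b$ span $W$, and their linear relations are the equations $\sum\xi(b)y'_b=0$ with $\xi\circ L=0$.
\item For each facet $\tau$ of $A'$, the form $\ell_\tau=F'_\tau\circ L$ is nonzero, and $\dv p_{\ell_\tau}$ is not a prime divisor.
\item If $y'_b=c\,y'_{b_1}$ with $b\ne b_1$ and $c\in\Omega$, then $c$ is a positive rational number, and $u_b=cu_{b_1}$ in every linear relation $u$ among the vectors of $A'$.
\end{enumerate}
\end{lemma}

{\bf Proof.}
Suppose $(v,0)\in\Lambda_0$. The derivative in this direction extends uniquely to $\cA=\cA'$ and kills $R'$. By Theorem \ref{limit} (1), it sends each $y_a$ to some $c_a\in\Omega$, and $v=\sum c_aa$. For an integral relation $u$ among the vectors of $A$ we have $\prod y_a^{u_a}\in\Omega$, so $\sum u_ac_a/y_a=0$. Hence $u_ac_a=0$ for all $a$. As $A$ is not a pyramid, every $c_a$ is zero, and $v=0$. So $\Lambda_0$ injects into $\CC^{d'}$.

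Let $l_\tau\in\Lambda^*$ be the pull-back of $F'_\tau$, and take $b\notin\tau$. If $l_\tau=0$, then $(*)$ gives $y'_b=0$. If $\dv l_\tau$ is a prime divisor of $\hat X$, then $y'_b$ vanishes on it by $(*)$. In that case $y'_b/l_\tau$ is regular of degree zero, hence constant. Both cases contradict Theorem \ref{limit} (2).

A form in $\Lambda^*$ that is not pulled back from $\CC^d$ has a prime divisor on $\hat X$. So all the $l_\tau$ are pulled back from $\CC^d$. They span $\Lambda^*$, and therefore $\Lambda_0\to\CC^d$ is bijective. With Theorem \ref{limit}, this proves (1) and (2).

In (3), there is a form $\xi$ with $\xi\circ L=0$, $\xi(b)=1$ and $\xi(b_1)=-c$, which vanishes on the rest of $A'$. This gives $u_b=cu_{b_1}$. Since $A'$ is not a pyramid, $c$ is rational, and the rest of $A'$ spans $\ker\xi$. If $c<0$, then $\xi$ defines a facet, contrary to (2).
\qed

For a prime divisor $Y$ of $X$, define a linear form by $\nu_Y(m')=\ord_Yt'^{m'}$. It is nonnegative on $A'$. We call $Y$ a {\it boundary divisor} if $\nu_Y\ne0$. In that case $\nu_Y$ cuts out a proper face. If $\tau$ is a facet containing this face, then all $y'_b$ with $b\notin\tau$ vanish on $Y$, and so does $p_{\ell_\tau}=\sum F'_\tau(b)y'_b$.

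By Theorem \ref{limit} (3), $t'^{Lm}/t^m$ is a rational function of $p$ for all $m$ in a sublattice of finite index. So for each nonzero rational form $\ell$ there is a linear form $k_\ell$ such that
\begin{equation}\label{shear}
\nu_Y(Lm)-\ord_Yt^m=k_\ell(m)\,\ord_Yp_\ell
\end{equation}
for all components $Y$ of $\dv p_\ell$. Together with Lemma \ref{div}, this gives the following.

\begin{lemma}\label{sign}
If no component of $E_\sigma$ is a boundary divisor, then $\nu_{Y_\sigma}\circ L=F_\sigma$. If $Y_\sigma$ is not a boundary divisor, then $\nu_Y\circ L=-F_\sigma/e_\sigma$ for every component $Y$ of $E_\sigma$.
\end{lemma}

\begin{lemma}\label{two}
Suppose $\dv p_\ell=Y_1+Y_2$, where $Y_1$ and $Y_2$ are distinct boundary divisors. Then there is a rational form $\ell_1\notin\QQ\ell$ such that $p_{\ell_1}$ is a linear combination of those $y'_b$ that vanish on $Y_1$ or on $Y_2$.
\end{lemma}

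{\bf Proof.}
Let $\phi_i$ be the face cut out by $\nu_{Y_i}$. No $y'_b$ vanishes on both divisors, since it would be a scalar multiple of $p_\ell$. So $A'\subset\phi_1\cup\phi_2$, and neither face contains the other. By $(*)$, the span of $\phi_1\cap\phi_2$ does not contain $L(\ker\ell)$. Choose a rational form $\xi$ that vanishes on the former and not on the latter, and put $\ell_1=\xi\circ L$.
\qed

We shall verify the following condition in each case of Theorem \ref{main}:
\begin{quote}
(B) Every boundary divisor equals $Y_\sigma$ or $E_\sigma$ for some facet $\sigma$.
\end{quote}

\begin{proposition}\label{find}
Assume (B), and let $E_\sigma$ be a boundary divisor.
\begin{enumerate}
\item We have $e_\sigma=1$, and there is a pivot $z_\sigma z_\rho$ such that $E_\rho$ is also a boundary divisor.
\item If $A$ is primitive, then $Y_\sigma$ is not a boundary divisor.
\end{enumerate}
\end{proposition}

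{\bf Proof.}
(1) Put $\hat f_\rho=p_\rho/z_\rho^{e_\rho}$. A function without zeros or poles on the torus is a scalar times a monomial. So by (B), each $y'_b$ is a scalar times a product of variables $z_\rho$ and of polynomials $\hat f_\rho$ for which $E_\rho$ is a boundary divisor. The coefficients of these factors lie in $\NN[x]$, so no terms cancel in such a product.

Choose a facet $\tau$ containing the face of $\nu_{E_\sigma}$. Then $\ell_\tau$ is a nonzero multiple of $F_\sigma$. Dividing $p_{\ell_\tau}=\sum F'_\tau(b)y'_b$ by $\hat f_\sigma$, we find that $z_\sigma^{e_\sigma}$ is a linear combination of the polynomials $y'_b/\hat f_\sigma$ with $b\notin\tau$. Let $q$ be one of them that contains the monomial $z_\sigma^{e_\sigma}$. Since $y'_b$ is not a multiple of $p_\sigma$, $q$ contains a second monomial. As $\hat f_\sigma q\in W$, that monomial has the form $z_\sigma^{e_\sigma}t^\alpha$, where
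\begin{equation}\label{root}
0\ne\alpha\in\ZZ^d,\qquad(A\setminus\sigma)+\alpha\subset A .
\end{equation}
We have $h(\alpha)=0$ and $F_\rho(\alpha)\ge0$ for $\rho\ne\sigma$, so $F_\sigma(\alpha)<0$. Applying (\ref{root}) to a point with $F_\sigma=e_\sigma$ gives $F_\sigma(\alpha)=-e_\sigma$. Applying it repeatedly shows that $e_\sigma$ divides every value of $F_\sigma$ on $A$. Thus $e_\sigma=1$.

Now $q$ contains the monomial $z_\sigma$, and none of its factors has a constant term. So it has only one factor. Since $q$ is not a monomial, that factor is some $\hat f_\rho$ with $E_\rho$ a boundary divisor. By what we have just proved, $e_\rho=1$ and $\hat f_\rho=f_\rho$. Hence $z_\sigma z_\rho$ occurs in $f$, and $f_\sigma f_\rho\in W$.

(2) Suppose that $Y_\sigma$ is a boundary divisor. By Lemma \ref{two}, some $p_{\ell_1}$ with $\ell_1\notin\QQ F_\sigma$ lies in the ideal $(z_\sigma,f_\sigma)$ of $\Omega[z]$. Setting $z_\sigma=0$, we see that
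$$\sum_{F_\sigma(a)=1}x_at^a/z_\sigma\qquad\mbox{divides}\qquad\sum_{a\in\sigma}\ell_1(a)x_at^a\ne0 .$$
The ratios of the coefficients of any factor of the second polynomial are algebraic over $\CC(x_a:a\in\sigma)$. So there is only one point $a$ with $F_\sigma(a)=1$. By (\ref{root}), $A\setminus\sigma=\{a,a-\alpha,\ldots,a-j\alpha\}$, and (P2) gives $j=1$. Then $F_\sigma$ is even on $A\setminus\{a\}$, contrary to (P1).
\qed

\begin{proposition}\label{last}
Suppose that every boundary divisor is one of the $Y_\sigma$, and that $d'=d$ or (P1) holds. Then $L$ is a lattice isomorphism with $L(A)=A'$. Moreover $x'_{La}=c^ax_a$ for some $c\in(\CC(Z)^\times)^d$, and $\beta'-L\beta$ is a constant integral vector on $\Lambda$.
\end{proposition}

{\bf Proof.}
Each $y'_b$ is a monomial in $W$, say $y'_b=c_by_{\pi(b)}$. By Lemma \ref{graph} (1), the map $\pi:A'\to A$ is surjective. It extends linearly to $\ZZ^{d'}$, and $\nu_{Y_\sigma}=F_\sigma\circ\pi$. Lemma \ref{sign} gives $\pi\circ L={\rm id}$.

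We show that (P1) implies $d'=d$. Let $N'$ and $N$ be the lattices of relations of $A'$ and $A$. Summing over the fibres of $\pi$ gives a map $\pi_*:N'\to N$. It is injective by Lemma \ref{graph} (3), and the two lattices have the same rank. By Lemma \ref{graph} (1), the part of ${\rm Spec}\,R'_\Lambda$ in the torus of $A'$ is defined by the equations $y'_b/c_b=y'_{b_1}/c_{b_1}$ for $\pi(b)=\pi(b_1)$. It is a coset of the diagonalizable group with character group $\ZZ^A/\pi_*N'$. Since $R'_\Lambda$ is a domain, this character group is torsion-free, and so $\pi_*N'=N$.

Given $a$, (P1) provides $u\in N$ with $u_a=1$. By Lemma \ref{graph} (3), the coordinates of $\pi_*^{-1}u$ on $\pi^{-1}(a)$ are positive integers with sum $1$. Hence $\pi$ is bijective, $n'=n$, and $d'=d$.

In either case, then, $\pi=L^{-1}$ and $L(A)=A'$. We identify $A'$ with $A$ by $L$. From $p'=p$ we get $y'_a=y_a$. Hence $x'^u=x^u$ for all $u\in N$, which is the assertion on $x'$.

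It remains to show that the constant vector $\chi=\beta'-\beta$ is integral. Take $s=\beta$ as coordinates on $\Lambda$. Equation (\ref{shift}) becomes
\begin{equation}\label{shift2}
G(s)P_m(s)=\varphi_m(s)\,P'_m(s+\chi)\,G(s-m)\qquad(m\in\ZZ^d),
\end{equation}
and (\ref{cocycle}) gives $\varphi_{m+m_0}(s)=\varphi_m(s)\varphi_{m_0}(s-m)$. By the Ore--Sato theorem (see \cite[Section 1.1]{LS}), such a cocycle has the form $\kappa^mg(s)/g(s-m)$. Here $\kappa\in(\Omega^\times)^d$, and $g$ is a rational function times a finite formal product of integral powers of Gamma factors $\Gamma(\ell(s)-\gamma)$. The form $\ell$ runs through the primitive integral forms up to sign, and $\gamma$ through representatives of $\Omega/\ZZ$. The exponent of $\Gamma(\ell(s)-\gamma)$, multiplied by $\ell(m)$, is the sum of the orders of $\varphi_m$ along the hyperplanes $\ell\in\gamma+\ZZ$.

Take determinants in (\ref{shift2}) and form these sums of orders. The factor $\det G(s)/\det G(s-m)$ contributes nothing. If $F_\sigma(\chi)\notin\ZZ$, then Lemma \ref{det}, applied to the hyperplanes $F_\sigma\in\ZZ$, shows that $r$ divides $v_\sigma$. This contradicts Lemma \ref{div}. So every $F_\sigma(\chi)$ is an integer, all the sums vanish, and $g$ is rational. After dividing $G$ by $g$, we have $\varphi_m=\kappa^m$.

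Thus $G$ is an isomorphism $\Omega(s)\otimes\cN\to\Omega(s)\otimes\cN'$ of modules over the ring generated by $s$ and the $t^m$. On the target, $s$ acts as $s'-\chi$ and $t^m$ as $\kappa^mt'^m$. The source contains $\bigcup_mt^{-m}\cN=\Omega[t^{\pm1}]$. This is a connection of rank one on the torus, hence a simple module. It lies in every nonzero submodule, because each nonzero element has a nonzero $\Omega[s]$-multiple in $\cN$. The same holds for the target.

Therefore $G$ maps $\Omega[t^{\pm1}]$ onto $\Omega[t'^{\pm1}]$, and it sends $1$ to a scalar multiple of some $t'^{\mu}$. The equation $s_i\cdot1=p_i$ is carried to $\mu_i+p'_i-\chi_i=p_i(\kappa t')$. Comparing constant terms gives $\chi=\mu\in\ZZ^d$.
\qed

{\bf Proof of Theorem \ref{main} (2) and (3).}
By Proposition \ref{family}, $(\beta,\beta')$ lies in a family. Lemma \ref{graph} gives $d'\ge d$, and $d'=d$ if $\beta'$ is generic. Assume from now on that $d'=d$ or that $A$ is primitive. We claim that (B) holds, and that exactly one boundary divisor lies over each hyperplane $F_\sigma=0$. There is at least one, by Lemma \ref{sign}.

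Suppose $d'=d$. Then $R'_\Lambda=R'$ is normal, so $X=X'$, and the boundary divisors are the toric divisors $Y'_\tau$. They lie over distinct hyperplanes, which gives uniqueness. The components of $E'_\tau$ are not boundary divisors. If $\ell_\tau$ were proportional to no $F_\sigma$, then (\ref{shear}) would give first $k_{\ell_\tau}=0$ and then $F'_\tau\circ L=0$, which is false. So $Y'_\tau$ lies over some $F_\sigma=0$. If it is not $Y_\sigma$, then all components of $E_\sigma$ are boundary divisors by Lemma \ref{sign}, and uniqueness gives $Y'_\tau=E_\sigma$.

Suppose that $A$ is primitive. Then every $E_\ell$ is prime. By Lemma \ref{graph} (2), each $\ell_\tau$ is proportional to some $F_\sigma$, which gives (B). Uniqueness is Proposition \ref{find} (2). The claim is proved.

Let $S$ be the set of facets $\sigma$ for which $E_\sigma$ is a boundary divisor. By Lemma \ref{sign} and Proposition \ref{find} (1), the forms $\nu_Y\circ L$ of the boundary divisors are
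\begin{equation}\label{forms}
F_\sigma\quad(\sigma\notin S),\qquad-F_\sigma\quad(\sigma\in S).
\end{equation}
We use induction on $|S|$. If $S$ is empty, Proposition \ref{last} shows that the transformation is standard.

Otherwise Proposition \ref{find} gives a pivot $t^a=z_\sigma z_\rho$ with $\sigma,\rho\in S$. If it has type (c), we use the pivot $z_\sigma^2$ instead and put $\rho=\sigma$. Replace $(\beta,x)$ by $(w_a(\beta),x^\sharp)$ throughout the family. By Proposition \ref{kelvin} we obtain a new family, in which $L$ is composed with the linear part of $w_a$. The ring $R'_\Lambda$ depends only on $A'$, $x'$ and the image of $L$. So its normalization, the boundary divisors and the forms $\nu_Y$ are unchanged. In (\ref{forms}), the forms $-F_\sigma$ and $-F_\rho$ become $F_\rho$ and $F_\sigma$, and the others stay the same. The new family therefore has the smaller set $S\setminus\{\sigma,\rho\}$.
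\qed

\begin{corollary}
The change of variables in a standard transformation depends, up to the torus action, only on its affine map of parameters. Hence $\Gamma(A)$ acts birationally on $(\CC^\times)^n/(\CC^\times)^d$.
\end{corollary}

{\bf Proof.}
If $A'=A$ and $L={\rm id}$, then the forms (\ref{forms}) are the $F_\sigma$. So $S$ is empty and Proposition \ref{last} applies.
\qed

\section{Normal case}

For a normal set, that is, when $\NN A=\ZZ^d\cap\QQ_{\ge0}A$, the pivots can be read from the support functions alone.

\begin{theorem}
If $A$ is normal, then $a\in A$ is a pivot if and only if $\sum_\sigma F_\sigma(a)=2$.
\end{theorem}

{\bf Proof.}
The equality says that $t^a=z_\sigma z_\rho$. For $b\in A\setminus\sigma$ and $b_1\in A\setminus\rho$, every $F_\tau$ is then nonnegative on $b+b_1-a$, and $h(b+b_1-a)=1$. By normality this vector lies in $A$.
\qed

Suppose that $A$ is unimodular: every basis of $\QQ^d$ contained in $A$ generates $\ZZ^d$. Then $A$ is normal and primitive. So the groups below, together with contiguity, account for all transformations of these generic systems into any $A'$-hypergeometric system.

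\begin{example}
{\rm
\begin{enumerate}
\item For the Aomoto--Gel'fand system, $f=\sum_{i\le p,\,j\le q}x_{ij}u_iv_j$ with $p,q\ge2$. Every point is a pivot. We get $\Gamma(A)=S_{p+q}$ if $p\ne q$, and $\Gamma(A)=S_{2p}\times\{\pm1\}$ if $p=q$. The case $p=2$ is Lauricella's $F_D$.
\item For ${}_pF_{p-1}$, the set $A$ consists of two groups of $p$ points with equal sums. Each facet omits one point of each group, so each point lies outside $p$ facets. For $p\ge3$ there is no pivot, and $\Gamma(A)=S_p\wr S_2$.
\item For $F_C$ in $m\ge2$ variables, $A$ consists of $m+1$ pairs with equal sums. Each point lies outside $2^m$ facets. There is no pivot, and $\Gamma(A)=S_2\wr S_{m+1}$.
\item For $F_A$ and $F_B$ in $m\ge2$ variables, the relations are $a_0+a_i=b_i+c_i$ $(1\le i\le m)$. A facet omits $\{a_i,b_i\}$, or $\{a_i,c_i\}$, or $a_0$ and one point of each pair $\{b_i,c_i\}$. The pivots are $a_1,\ldots,a_m$, and $\Gamma(A)$ has order $4^mm!$.
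\end{enumerate}}
\end{example}

\section{Horn's series}

We turn to the three series left over in \cite{Erdelyi}. Their sets are as follows (cf.\ \cite{Bod}), with $e_i$ the unit vectors:
\begin{align*}
F_4:&\quad e_1,\ e_2,\ e_3,\ e_4,\ e_1+e_2-e_3,\ e_1+e_2-e_4;\\
H_1:&\quad e_1,\ e_2,\ e_3,\ e_4,\ e_1+e_2-e_4,\ e_2+e_3-e_1;\\
H_5:&\quad (1,-1,0),\ (1,0,0),\ (1,1,0),\ (1,0,1),\ (1,-1,-1).
\end{align*}

\begin{theorem}
Every transformation from a generic system of $F_4$, $H_1$ or $H_5$ is standard. In particular, none of them can be transformed into the system of $F_2$, whatever the parameter of the latter.
\end{theorem}

{\bf Proof.}
The second claim follows from the first, because the set of $F_2$ has seven points. All three sets satisfy (P1). In the first two, all differences are primitive, so Theorem \ref{main} (3) applies.

For $H_5$, call the points $a_1,\ldots,a_5$ in the order listed. The support functions are $s_1-s_2-s_3$, $s_1+s_2-s_3$, $s_1+s_2$ and $s_1-s_2+2s_3$. Their sum equals $4$ on $A$, so there is no pivot. By Propositions \ref{find} and \ref{last}, it suffices to prove (B).

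Condition (P2) fails only for the hyperplane of $\ell=s_1+2s_2-s_3$. We have
$$p_\ell=t_1t_2^{-1}(-x_1+x_2t_2+3x_3t_2^2).$$
The roots $\zeta_1,\zeta_2$ of the quadratic have an irrational ratio, and $\dv p_\ell=Q_1+Q_2$ with $Q_i=\{t_2=\zeta_i\}$. By Lemma \ref{graph} (2), $Q_1$ and $Q_2$ are the only possible exceptions to (B).

Suppose that $Q_1$ is a boundary divisor. An element of $W$ vanishing on $Q_i$ involves only $t^{a_1},t^{a_2},t^{a_3}$. So each $y'_b$ vanishing on $Q_1$ equals $t_1t_2^{-1}(t_2-\zeta_1)l_b(t_2)$ with $\deg l_b\le1$. The zero of $l_b$ in ${\bf P}^1$ is not $\zeta_2$, by Theorem \ref{limit} (2). No $E_\sigma$ has the form $\{t_2={\rm const}\}$, so this zero is $0$, $\infty$ or $\zeta_1$.

By Lemma \ref{graph} (1), the linear relations among $p_\ell$ and the $y'_b$ are defined over $\QQ$. If all three zeros occurred, the cross-ratio of $0,\infty,\zeta_1,\zeta_2$ would be rational. So at most two occur, and Lemma \ref{graph} (3) gives $\sum\nu_{Q_1}(b)y'_b\ne0$. This means $\nu_{Q_1}\circ L\ne0$. By (\ref{shear}), $Q_2$ is a boundary divisor too. Lemma \ref{two} now gives a form $\ell_1\notin\QQ\ell$ that vanishes on $a_4$ and $a_5$. This is impossible, since these two points span $\ker\ell$.
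\qed

\section{Final remark}

Some condition on $A$ is needed in Theorem \ref{main} (3). Let $A=\{(1,i):0\le i\le k\}$ with $k\ge2$. The solutions are Euler integrals of a power of a polynomial of degree $k$. Splitting the polynomial into linear factors gives a transformation to the system of $F_D$ with equal exponents, for which $d'=k+1>d$.

By Theorem \ref{main}, every nonstandard transformation of a generic system shares two features with this one: $A$ is not primitive, and $d'>d$. We have not classified such transformations. Our arguments also leave open the confluent systems, and the transformations in which both parameters are special.

\end{document}
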